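\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\ad{\operatorname{ad}}
\def\Ree{\operatorname{Re}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds for hyperviscous Navier--Stokes]{Inertial manifolds for the 2D hyperviscous Navier--Stokes equations with analytic forces: the critical exponent is $9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Navier--Stokes equations on the two-dimensional torus with the dissipation $(-\Delta)^\beta$ and an external force which is analytic in space. We prove that an inertial manifold exists for every such force, stationary or not, if $\beta>9/8$. The best earlier result requires $\beta>17/12$. The proof rests on a non-local change of the dependent variable which is exponentially far from the identity. The exponent $9/8$ is sharp: for $1\le\beta\le9/8$ we construct a time-dependent force, uniformly analytic in space, for which two bounded trajectories approach each other faster than exponentially, so that no inertial manifold exists.
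\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
A dissipative PDE in a bounded domain is expected to be governed, after a transient, by finitely many degrees of freedom. If its attractor has finite fractal dimension, the Ma\~n\'e projection theorem does reduce the limit dynamics to a system of ODEs, but this system is only H\"older continuous, see \cite{Zel14,Zel23}. The loss of smoothness is a real phenomenon. An attractor may contain two trajectories which approach each other faster than any exponential \cite{EKZ,KZII}, and no Lipschitz ODE has such a pair.

A satisfactory reduction is provided by an \emph{inertial manifold} (IM), that is, a finite-dimensional invariant manifold which contains the attractor and exponentially tracks all trajectories \cite{FST}. The classical construction needs large gaps in the spectrum of the linear part. One way around this is the spatial averaging of Mallet-Paret and Sell \cite{MPS}. Another is to change the dependent variable so that the advective term becomes small. In this way Kostianko and Zelik \cite{KZI,KZII} obtained IMs for 1D reaction-diffusion-advection equations; see \cite{Kuk} for a different approach to the scalar case.

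The theory was created with the 2D Navier--Stokes equations in mind. For them on the torus, the existence of an IM has been announced more than once (see \cite{KZkwak} on the Kwak transform, and the preprint \cite{LS}), but the problem is regarded as open \cite{Zel23,Guo}. A natural measure of progress is the amount of hyperviscosity $(-\Delta)^\beta$ which has to be assumed. Gal and Guo \cite{GG} constructed IMs for $\beta\ge3/2$, and Guo \cite{Guo} reached $\beta>17/12$. Both results allow forces of low Sobolev regularity.

Our aim is to find the exact borderline for analytic forces, a class which contains the Kolmogorov force and every force acting on finitely many modes. We scale the viscosity to one and write the equations on $\mathbb T^2=(\R/2\pi\Z)^2$ for the vorticity:
\begin{equation}\label{NS}
\Dt\omega+A\omega+B(\omega,\omega)=f(t),\qquad A=(-\Delta)^\beta,\qquad B(v,w)=\nabla^\perp\Delta^{-1}v\cdot\nabla w.
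\end{equation}
The phase space $H$ consists of real $L^2$-functions with zero mean, with the norm $\|\omega\|^2=\sum_k|\omega_k|^2$, where $\omega_k$ are the Fourier coefficients. We put $|D|=(-\Delta)^{1/2}$ and denote by $\Cal G_r$ the space of $\omega\in H$ with $\|e^{r|D|}\omega\|<\infty$. In terms of the eigenvalues $\lambda_n$ of $-\Delta$, the spectral gap condition for \eqref{NS} asks that
$$
\frac{\lambda_{n+1}^\beta-\lambda_n^\beta}{\lambda_{n+1}^{1/2}+\lambda_n^{1/2}}
$$
be large for some $n$. This is known only for $\beta\ge3/2$.

Following the scheme of \cite{KZI}, we first transform the equation and only then cut off the nonlinearity. Suppose that the slow modes are to be separated from the fast ones by the circle $|k|=K$. We set
\begin{equation}\label{change}
v=e^{S}\omega,
\end{equation}
where the operator $S$ depends on the lowest modes of $\omega$, acts near this circle, and is chosen so that $[A,S]$ cancels the advection. To cancel the $m$th harmonic of the velocity at the frequency $k$, one has to divide by $k\cdot m$. This divisor vanishes where a lattice line parallel to $m$ touches a circle. Whatever $K$ is, the circle $|k|=K$ crosses such a line at a distance $N\lesssim K^{1/2}$ from the point where $k\cdot m=0$. For $N\asymp K^{1/2}$ the eigenvalues of $A$ along this line are spaced by $\kappa\asymp K^{2\beta-3/2}$, and $S$ must have the size $\sigma\asymp K/\kappa=K^{5/2-2\beta}$. So for $\beta<5/4$ the operators $e^{\pm S}$ are exponentially large. In contrast to \cite{KZI}, no error term can then be estimated by means of their norms.

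We overcome this by regularizing the divisor \emph{analytically}. If the velocity is analytic as well, the conjugation by $e^S$ is controlled by its Lie series, and the norm of $e^S$ enters only negligible terms. What is left of the advection is a real shift of the eigenvalues of the order $\kappa\sigma^2/N$. It is smaller than their spacing exactly when $\beta>9/8$. Otherwise, eigenvalues from different lines can be made to cross, and this allows us to drive a perturbation to higher and higher modes. We arrive at the following result; the precise notion of an IM is given in Definition \ref{DefIM}.

\begin{theorem}\label{main}
\emph{1.} Let $\beta>9/8$ and $f\in C_b(\R,\Cal G_{r})$ for some $r>0$. Then equation \eqref{NS} possesses an IM of class $C^{1+\alpha}$ for some $\alpha>0$. It does not depend on time if $f$ does not.

\emph{2.} Let $1\le\beta\le9/8$. Then there is $f\in C_b^\infty(\R,\Cal G_{1/2})$ such that \eqref{NS} has two solutions $\omega_\pm\in C_b(\R,H)$, distinct at every time, with
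\begin{equation}\label{super}
\lim_{t\to+\infty}e^{ct}\|\omega_+(t)-\omega_-(t)\|=0\quad\text{for every }c>0.
\end{equation}
For this force there is no IM.
\end{theorem}

Some of our tools are borrowed. Transformations of the form \eqref{change} with resonant and non-resonant zones are standard in the spectral theory of periodic operators \cite{PS,BLM}, where they are usually unitary. The estimate of the Lie series is modelled on Hamiltonian perturbation theory \cite{Po}. Choosing $K$ by a counting argument goes back to \cite{MPS,Guo}. Producing super-exponential decay by successive transfers between modes is the idea of \cite{EKZ,KZII} and, for passive scalars, of \cite{Row}.

The paper is organized as follows. The diffeomorphism \eqref{change} is constructed in Section \ref{s1}, and the equation for $v$ is derived and estimated in Section \ref{s2}. The IM is obtained in Section \ref{s3}. The counterexample is given in Section \ref{s4}.

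We stress that the force in our counterexample depends on time. Whether every \emph{stationary} analytic force admits an IM when $\beta\le9/8$, and in particular when $\beta=1$, is not decided here.

\section{The Auxiliary Diffeomorphism}\label{s1}
We begin with an estimate for conjugations, which will be used in both parts of Theorem \ref{main}. Let $e_k$, $k\in\Z^d$, $d\in\{1,2\}$, be the Fourier exponentials. We consider operators on $\ell^2(\Z^d)$ of the form
\begin{equation}\label{Weyl}
Xe_k=\sum_{m\in\Z^d}X_m(k+m/2)\,e_{k+m}
\end{equation}
with smooth symbols $X_m(\xi)$, $\xi\in\R^d$. The commutator $\ad_SX=[S,X]$ has the symbols
$$
[S,X]_l(\xi)=\sum_{m+m'=l}\Big[S_m(\xi+tm')X_{m'}(\xi-tm)\Big]_{t=-1/2}^{t=1/2},
$$
that is,
\begin{multline}\label{comm}
[S,X]_l(\xi)=\sum_{m+m'=l}\int_{-1/2}^{1/2}\Big\{(m'\cdot\nabla S_m)(\xi+tm')\,X_{m'}(\xi-tm)\\
-S_m(\xi+tm')\,(m\cdot\nabla X_{m'})(\xi-tm)\Big\}\,dt.
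\end{multline}
Fix $q>0$ and $b\ge1$. For a positive function $w$ on $\R^d$ put
$$
|\varphi|^w_{\lambda,j}=\sum_{|\gamma|\le j}\frac{(\lambda b)^{|\gamma|}}{\gamma!}\sup_\xi\frac{|\partial^\gamma\varphi(\xi)|}{w(\xi)},\qquad
\Cal N^w_{\lambda,j}(X)=\sum_me^{\lambda q|m|}|X_m|^w_{\lambda,j}.
$$
By the Leibniz rule, $|\varphi\varphi'|^{ww'}_{\lambda,j}\le|\varphi|^w_{\lambda,j}|\varphi'|^{w'}_{\lambda,j}$. Let $\Upsilon\ge1$ be a bounded function such that
\begin{equation}\label{temp}
\Upsilon(\xi+\eta)\le C_0(1+|\eta|)^2\,\Upsilon(\xi).
\end{equation}
We use the same letter for the Fourier multiplier $e_k\mapsto\Upsilon(k)e_k$.

\begin{lemma}\label{LemLie}
There are $\eb_0,C>0$, depending only on $q$ and $C_0$, with the following property. If $J\ge2$ and $\Cal N^1_{2,J}(S)\le\eb b$ with $\eb\le\eb_0$, then for $\tau\in[0,1]$ and $p\in\{0,1,2\}$
\begin{multline}\label{Lie}
\Big\|\Upsilon^{-1/2}\Big(e^{\tau S}Xe^{-\tau S}-\sum_{j<p}\frac{\tau^j}{j!}\ad_S^jX\Big)\Upsilon^{-1/2}\Big\|\\
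\le C\big(\eb^p+2^{-J}e^{2\eb b}\sup\Upsilon\big)\,\Cal N^\Upsilon_{1,J}(X).
\end{multline}
\end{lemma}
\begin{proof}
Let $0<\lambda'<\lambda$. Since $n\lambda'^{\,n-1}(\lambda-\lambda')\le\lambda^n$, we have
$$
|\partial_i\varphi|^w_{\lambda',j}\le\frac{|\varphi|^w_{\lambda,j+1}}{(\lambda-\lambda')b},\qquad\text{and also}\qquad
|m'|e^{\lambda'q|m'|}\le\frac{e^{\lambda q|m'|}}{(\lambda-\lambda')q}.
$$
In \eqref{comm} the argument of $X_{m'}$ is shifted by at most $|m|/2$. By \eqref{temp} this costs a factor $C(1+|m|)^2$. For $\lambda'\le1$, all powers of $|m|$ are absorbed by the spare factor $e^{q|m|}$ in the norm of $S$. Hence
$$
\Cal N^\Upsilon_{\lambda',j}([S,X])\le\frac{C\eb}{\lambda-\lambda'}\,\Cal N^\Upsilon_{\lambda,j+1}(X),\qquad\tfrac12\le\lambda'<\lambda\le1,\quad j<J.
$$
Applying this $j$ times with $\lambda-\lambda'=1/(2j)$ and using $j^j\le e^jj!$, we get
$$
\Cal N^\Upsilon_{1/2,0}(\ad_S^jX)\le j!\,(C\eb)^j\,\Cal N^\Upsilon_{1,J}(X),\qquad j\le J.
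$$
We choose $\eb_0$ so that $C\eb_0\le1/2$. Each term of \eqref{Weyl} is a weighted shift. Therefore, for any $Y$,
$$
\|\Upsilon^{-1/2}Y\Upsilon^{-1/2}\|\le C\Cal N^\Upsilon_{1/2,0}(Y),\qquad\|Y\|\le\Cal N^\Upsilon_{1/2,0}(Y)\sup\Upsilon,
$$
and likewise $\|S\|\le\eb b$. It remains to use Taylor's formula of order $J$ in $\tau$, whose remainder has norm at most $e^{2\|S\|}\|\ad_S^JX\|/J!$. The lemma is proved.
\end{proof}

Until the end of Section \ref{s3} we assume that $\beta>9/8$. For a large real parameter $K$ we set
$$
\theta=K^{2\beta},\quad h=K^{2\beta-2},\quad\rho=K^{3/8},\quad M=\lfloor K^{2/5}\rfloor,\quad\eb=\frac K{h\rho^2}=K^{9/4-2\beta}.
$$
The assumption on $\beta$ says that $\eb\to0$ as $K\to\infty$. All constants are independent of $K$ unless stated otherwise. The numbers $d_k=\big||k|^{2\beta}-\theta\big|$ satisfy
\begin{equation}\label{dk}
d_k\ge h\big||k|^2-K^2\big|,\qquad d_k\gtrsim\theta+|k|^{2\beta}\ \text{ if }\ \big||k|-K\big|\ge K/10.
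\end{equation}
For $n\in\Z^2\setminus\{0\}$ write $\hat n=n/|n|$ and $p_n(\xi)=\rho/(\rho+|\xi\cdot\hat n|)$. The part of the advection which survives the transformation will be bounded by the weight
$$
\Upsilon(\xi)=1+\min\Big\{K,\frac{(|\xi|-K)^2}K\Big\}+K\sum_{n\ne0}|n|^{-10}p_n(\xi)^2.
$$
It satisfies $1\le\Upsilon\lesssim K$ and \eqref{temp} with an absolute constant $C_0$. The next lemma takes the place of the spectral gap condition.

\begin{lemma}\label{LemK}
There is a sequence $K\to\infty$ along which $\sup_{k\in\Z^2}\Upsilon(k)/d_k\to0$.
\end{lemma}
\begin{proof}
Let $L$ be large and $\delta=L^{9/8-\beta}$, so that $\delta^2\asymp\eb\ge1/h$ for $K\in[L,2L]$. It is enough to find $K\in[L,2L]$ such that, for all $k$ and all $n\ne0$,
\begin{equation}\label{goodK}
\big||k|^2-K^2\big|\ge\delta\qquad\text{and}\qquad\big||k|^2-K^2\big|\ge\delta|n|^{-7}\rho^2p_n(k)^2.
\end{equation}
Indeed, by \eqref{dk} the first and the third terms of $\Upsilon(k)$ are then $\lesssim\delta d_k$. The second one is at most $\big||k|-K\big|\le d_k/(hK)$.

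If $c>0$ is a small absolute constant, the set of $K\in[L,2L]$ with
\begin{equation}\label{dioph}
\operatorname{dist}(K|n|,\Z)\ge2c^2|n|^{-3}\quad\text{for all }n\ne0
\end{equation}
has measure at least $L/2$, since each $n$ removes a set of measure $\lesssim c^2L|n|^{-3}$. Put $t_n=cL^{1/2}|n|^{-2}$. Let $K$ satisfy \eqref{dioph} and let $|k\cdot\hat n|\le t_n$. In the identity
$$
|n|^2(|k|^2-K^2)=\big[(k\cdot n^\perp)^2-K^2|n|^2\big]+(k\cdot n)^2
$$
the number $k\cdot n^\perp$ is an integer, so the bracket has modulus at least $2c^2K|n|^{-2}$. The last term is at most $c^2K|n|^{-2}$. Thus $\big||k|^2-K^2\big|\ge c^2K|n|^{-4}$, and the second inequality in \eqref{goodK} holds for these $k$.

Both inequalities are trivial for $|k|>3L$. The first one removes a set of values of $K^2$ of measure $\lesssim\delta L^2$. The number of $k$ with $|k|\le3L$ and $|k\cdot\hat n|\le t$ is $\lesssim L(t+1)$. Summing over dyadic $t$, we get
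$$
\sum_{|k|\le3L,\ |k\cdot\hat n|>t_n}(k\cdot\hat n)^{-2}\lesssim L(t_n^{-1}+t_n^{-2})\lesssim L^{1/2}|n|^4.
$$
Since $\rho^2p_n(k)^2\lesssim L^{3/2}(k\cdot\hat n)^{-2}$, the remaining cases of the second inequality remove a set of values of $K^2$ of measure $\lesssim\delta L^2\sum_n|n|^{-3}\lesssim\delta L^2$. So only a set of $K$ of measure $O(\delta L)=o(L)$ is lost, and the lemma is proved.
\end{proof}

From now on $K$ is a sufficiently large member of this sequence. Let $\Cal B(\ell)w=B(\ell,w)+B(w,\ell)$ be the linearized advection. We have
\begin{equation}\label{Bk}
B(e_m,e_k)=\frac{m^\perp\cdot k}{|m|^2}\,e_{k+m},\qquad\Cal B(e_m)e_k=(m^\perp\cdot k)\big(|m|^{-2}-|k|^{-2}\big)e_{k+m}.
\end{equation}
Fix radial functions $\psi,\tilde\psi:\R^2\to[0,1]$ of the Gevrey class two, so that their derivatives of order $\gamma$ are bounded by $C^{|\gamma|+1}\gamma!^2$. We require that $\psi=1$ for radii in $[0.9,1.1]$ and $\psi=0$ outside $[0.8,1.2]$, while $\tilde\psi=1$ for radii in $[0.6,1.4]$ and $\tilde\psi=0$ outside $[0.5,1.5]$. Write
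\begin{gather*}
|\xi+m/2|^{2\beta}-|\xi-m/2|^{2\beta}=(\xi\cdot m)\,\kappa_m(\xi),\\
\kappa_m(\xi)=\beta\int_{-1}^1\big(|\xi|^2+|m|^2/4+\tau\,\xi\cdot m\big)^{\beta-1}d\tau.
\end{gather*}
For a trigonometric polynomial $\ell=\sum_{0<|m|\le M}\ell_me_m$ we define the operators $V=V(\ell)$ and $S=S(\ell)$ by the symbols
\begin{align*}
V_m(\xi)&=\tilde\psi(\xi/K)\,\ell_m\,(m^\perp\cdot\xi)\big(|m|^{-2}-|\xi-m/2|^{-2}\big),\\
S_m(\xi)&=\psi(\xi/K)\,\frac{V_m(\xi)}{|m|\kappa_m(\xi)}\,\frac{\xi\cdot\hat m}{(\xi\cdot\hat m)^2+\rho^2}.
\end{align*}
They are linear in $\ell$, and for real $\ell$ they map real functions to real functions. Let $\Pi$ be the Fourier projector onto the annulus $0.7K\le|k|\le1.3K$. Since $M\ll K$,
\begin{equation}\label{supp}
S=\Pi S\Pi,\qquad V(\ell)\Pi=\Cal B(\ell)\Pi,\qquad\Pi V(\ell)=\Pi\Cal B(\ell).
\end{equation}

\begin{lemma}\label{LemNF}
Fix $r,R>0$. Let $\ell$ and $\ell'$ be complex polynomials as above with $|\ell_m|+|\ell'_m|\le R|m|^{2\beta}e^{-r|m|}$, and let $S=S(\ell)$, $V=V(\ell)$. Then, for large $K$, we have $\|S\|\le\rho$, and the operator
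\begin{equation}\label{Y}
Y=A-e^S(A+V)e^{-S}+\int_0^1e^{\tau S}S(\ell')e^{-\tau S}\,d\tau
\end{equation}
satisfies $\|\Upsilon^{-1/2}Y\Upsilon^{-1/2}\|\le C(r,R)$. It involves only the modes with $0.4K\le|k|\le1.6K$.
\end{lemma}
\begin{proof}
Put $W=[A,S]$. Then $e^SAe^{-S}=A-\int_0^1e^{\tau S}We^{-\tau S}d\tau$. An integration by parts gives
$$
e^SVe^{-S}-\int_0^1e^{\tau S}Ve^{-\tau S}d\tau=\int_0^1\tau e^{\tau S}[S,V]e^{-\tau S}d\tau.
$$
Consequently,
\begin{equation}\label{Y2}
Y=\int_0^1e^{\tau S}\big(S(\ell')-(V-W)-\tau[S,V]\big)e^{-\tau S}\,d\tau,
\end{equation}
and the assertion about the modes follows. By the definition of $S$,
\begin{equation}\label{VW}
(V-W)_m(\xi)=V_m(\xi)\Big(1-\psi(\xi/K)+\psi(\xi/K)\frac{\rho^2}{(\xi\cdot\hat m)^2+\rho^2}\Big).
\end{equation}

We apply Lemma \ref{LemLie} with $q=r/4$, $b=\rho/16$ and $J=M$. Let us write $\varphi=O(w)$ if $|\varphi|^w_{2,J+1}\le C$. Since $bJ\ll K$, the cut-off functions are $O(1)$ and their gradients are $O(1/K)$. Near any point of the support of $\tilde\psi(\cdot/K)$, the other factor of $V_m$ and the function $1/\kappa_m$ extend holomorphically to a ball of radius $cK$. There they are bounded by $CK|\ell_m|$ and $C/h$. With $t=\xi\cdot\hat m$, the functions
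$$
\frac t{t^2+\rho^2},\qquad\frac d{dt}\frac t{t^2+\rho^2},\qquad\frac{\rho^2}{t^2+\rho^2}
$$
extend to the polydisc of radius $\rho/4=4b$ about any real $\xi$. There they are bounded by constant multiples of $p_m(\xi)/\rho$, $p_m(\xi)^2/\rho^2$ and $p_m(\xi)^2$. Note also that $\rho p_m\lesssim Kp_m^2$ for $|\xi|\le2K$. So the Cauchy inequalities give
\begin{gather*}
V_m=O(K|\ell_m|),\qquad\nabla V_m=O(|\ell_m|),\qquad S_m=O(\eb\rho|\ell_m|),\\
S_m=O(\eb Kp_m^2|\ell_m|),\qquad\nabla S_m=O(\eb p_m^2|\ell_m|).
\end{gather*}
In particular, $\|S\|\le\Cal N^1_{2,J}(S)\le C\eb b\le\rho$.

Now $Kp_m^2\le|m|^{10}\Upsilon$, and $K\lesssim\Upsilon$ on the support of $1-\psi(\cdot/K)$. By \eqref{VW}, the norms $\Cal N^\Upsilon_{1,J}$ of $S(\ell')$ and $V-W$ are bounded. The same is true for $[S,V]$. Indeed, by \eqref{temp} both terms of the integrand in \eqref{comm} are $O(|m|^{11}|m'|^3|\ell_m||\ell_{m'}|\Upsilon)$. Finally, $2^{-J}e^{C\rho}K\to0$ because $2/5>3/8$. Thus \eqref{Lie} with $p=0$ applies to \eqref{Y2}, and the lemma is proved.
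\end{proof}

Let $\omega_{\le M}$ denote the part of $\omega$ with frequencies $|k|\le M$. We define
\begin{equation}\label{G}
v=G(\omega):=e^{S(\omega_{\le M})}\omega.
\end{equation}
By \eqref{supp}, $v_{\le M}=\omega_{\le M}$. Hence $G$ is a real analytic diffeomorphism of $H$ with the inverse $\omega=e^{-S(v_{\le M})}v$. It changes only finitely many Fourier modes, in a way which depends only on finitely many of them.

\section{Transforming the Equation}\label{s2}
We first record an estimate for the nonlinearity. By \eqref{Bk},
$$
|B(v,w)_l|\le|l|\sum_{m+k=l}|m|^{-1}|v_m||w_k|.
$$
The sequence $|m|^{-1}|v_m|$ belongs to $\ell^p$ for every $p>1$. So, by Young's inequality, the convolution belongs to $\ell^{p'}$ for every $p'>2$, and H\"older's inequality gives
\begin{equation}\label{prod}
\big\||D|^{-9/8}B(v,w)\big\|\le C\|v\|\|w\|.
\end{equation}
Only the moduli of the Fourier coefficients were used. Therefore \eqref{prod} remains true if the terms of the convolution are multiplied by factors of modulus at most one. It also remains true if all three norms carry a weight $\mu_k$ with $\mu_{k+m}\le\mu_k\mu_m$.

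It is standard that \eqref{NS} is globally well posed in $H$, with solutions in $C([\tau,T],H)\cap L^2(\tau,T;D(A^{1/2}))$, see \cite{Tem}. We need the analytic absorbing set of Foias and Temam \cite{FT}.

\begin{proposition}\label{PropAbs}
Let $f\in C_b(\R,\Cal G_{r_0})$. Then there are $r\in(0,r_0]$ and $R_0$ such that every solution on $[\tau,\infty)$ satisfies
\begin{equation}\label{abs}
\|e^{r|D|}\omega(t)\|\le R_0\qquad\text{for }t\ge\tau+T(\|\omega(\tau)\|).
\end{equation}
Complete bounded solutions satisfy this estimate for all $t\in\R$.
\end{proposition}
\begin{proof}
Since $(B(\omega,\omega),\omega)=0$, we have $\|\omega(t)\|\le e^{-(t-\tau)}\|\omega(\tau)\|+\sup\|f\|$. For $0\le t\le r_0$ put $z(t)=e^{t|D|}\omega(t_0+t)$. By \eqref{prod} with the weight $e^{t|k|}$,
$$
\frac12\frac d{dt}\|z\|^2+\|A^{1/2}z\|^2\le\big(\|z\|+C\|z\|^2\big)\|A^{1/2}z\|+C\|z\|.
$$
As usual, this is justified by Galerkin approximations. So $\frac d{dt}\|z\|^2\le C(1+\|z\|^4)$. If $\|\omega(t_0)\|\le1+\sup\|f\|$, then $\|z\|$ stays bounded for a time $r>0$ independent of $t_0$. The proposition is proved.
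\end{proof}

We fix these $r$ and $R_0$. Let $\omega$ solve \eqref{NS}, and put $\ell=\omega_{\le M}$ and $S=S(\ell)$. Differentiating \eqref{G} in time, we find that \eqref{NS} is equivalent to
\begin{equation}\label{veq}
\Dt v+Av=F(t,v):=Yv+e^S\big(f(t)-E\big).
\end{equation}
Here $Y$ is given by \eqref{Y}, and
$$
\omega=e^{-S}v,\quad E=B(\omega,\omega)-V(\ell)\omega,\quad\ell'=\big(f(t)-A\omega-B(\omega,\omega)\big)_{\le M}.
$$
These formulas define $F(t,\cdot)$ as a holomorphic map from the complexification of $H$ to that of $D(A^{-1/2})$.

To estimate $F$ we use a weight which records analyticity at low frequencies and is constant near the circle $|k|=K$:
$$
\mu_k=e^{r\min\{|k|,K/4\}},\qquad\|v\|_\mu^2=\sum_k\mu_k^2|v_k|^2.
$$
It satisfies $\mu_{k+m}\le\mu_k\mu_m$ and, moreover,
\begin{equation}\label{gain}
\mu_{k+m}\le e^{-rM}\mu_k\mu_m\qquad\text{if }|k|\ge K/4\text{ and }|m|>M.
\end{equation}
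Let $\Cal D=|A-\theta|$ be the multiplier with the symbol $d_k$. By Lemma \ref{LemK} we may assume that $d_k\ge1$. We set
$$
\|v\|_Z=\big\|\min\{\Cal D/\theta,1\}^{1/2}v\big\|_\mu,\qquad\|g\|_*=\big\|(\theta\Cal D)^{-1/2}g\big\|_\mu.
$$
For fixed $K$, the norms $\|\cdot\|_\mu$ and $\|\cdot\|_Z$ are equivalent to the norm of $H$, and $\|\cdot\|_*$ is equivalent to the norm of $D(A^{-1/2})$.

\begin{lemma}\label{LemF}
For every $R>0$, the supremum of $\|F(t,v)\|_*$ over $t\in\R$ and over complex $v$ with $\|v\|_Z\le R$ tends to zero as $K\to\infty$.
\end{lemma}
\begin{proof}
Let $v'=(1-\Pi)v$ and $\omega''=e^{-S}\Pi v$, so that $\omega=v'+\omega''$ and $\omega''=\Pi\omega''$. By \eqref{dk}, $\|v'\|_\mu\le CR$. In particular $|\ell_m|\le CRe^{-r|m|}$, and Lemma \ref{LemNF} gives $\|S\|\le\rho$. The weight $\mu$ is constant on the range of $\Pi$, so $\|\omega''\|_\mu\le e^\rho\theta^{1/2}R$.

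Let us call a function $g$ \emph{negligible} if $\||D|^{-9/8}g\|_\mu\le e^{C\rho-rM}$. Since $M\gg\rho$, for such $g$ the norm $\|e^Sg\|_*$ tends to zero. By \eqref{supp},
$$
E=E'+\Cal B(v'-\ell)\omega''+B(\omega'',\omega''),\qquad E'=B(v',v')-V(\ell)v'.
$$
The last two terms of $E$ are negligible by \eqref{prod} and \eqref{gain}. Next, \eqref{supp} gives $\Pi E'=\Pi B(v'-\ell,v'-\ell)$. Here both interacting frequencies exceed $M$ and one of them is at least $0.35K$, so $\Pi E'$ is negligible too. The same is true for $\Pi f$, because $f$ is bounded in $\Cal G_r$.

By \eqref{prod}, $\||D|^{-9/8}E'\|_\mu\le CR^2$. The operator $e^S$ is the identity on the range of $1-\Pi$, and there $d_k\gtrsim|k|^{9/4}$. Hence
$$
\|(1-\Pi)(f-E')\|_*\le C\theta^{-1/2}(1+R^2).
$$
Altogether, $\|e^S(f-E)\|_*\to0$.

It remains to consider $Yv$. Since $B(\omega,\omega)_{\le M}=E_{\le M}$, the above estimates show that $|\ell'_m|\le C|m|^{2\beta}e^{-r|m|}$. So Lemma \ref{LemNF} applies. On the modes involved in $Y$, the weight $\mu$ is constant and $d_k\lesssim\theta$. Therefore
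$$
\|Yv\|_*\le C\sup_k\frac{\Upsilon(k)}{d_k}\,\|v\|_Z,
$$
and this tends to zero by Lemma \ref{LemK}. The lemma is proved.
\end{proof}

\section{The Inertial Manifold}\label{s3}
As usual, the equation may be modified outside an absorbing set. As in \cite{KZI}, the manifold is a graph over the lower Fourier modes in the transformed variable. Below, a \emph{Fourier projector} is the orthoprojector onto the modes in some disc centered at the origin.

\begin{definition}\label{DefIM}
Let $\tilde U(t,\tau)$ be a dynamical process in $H$ whose trajectories coincide with the solutions of \eqref{NS} as long as they stay in some bounded open set which is absorbing for \eqref{NS}. A family of sets $\Cal M(t)\subset H$, $t\in\R$, is an \emph{inertial manifold} for \eqref{NS} if, for some such process, the following conditions hold.

1. $\tilde U(t,\tau)\Cal M(\tau)=\Cal M(t)$, and every complete bounded solution of \eqref{NS} satisfies $\omega(t)\in\Cal M(t)$ for all $t$.

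2. There are Fourier projectors $P$, $P'$ and a smooth diffeomorphism $G$ of $H$ of the form $G(\omega)=\omega+P'G_0(P'\omega)$ such that $G(\Cal M(t))$ is the graph of a map $\Phi(t,\cdot):PH\to(1-P)H$, Lipschitz uniformly in $t$.

3. There is $\theta>0$ such that, for every trajectory $\omega(t)$, $t\ge\tau$, of $\tilde U$, there is a trajectory $\tilde\omega(t)\in\Cal M(t)$ with
$$
\|\omega(t)-\tilde\omega(t)\|\le C(\|\omega(\tau)\|)\,e^{-\theta(t-\tau)}.
$$
\end{definition}

We can now prove the first part of Theorem \ref{main}.

\begin{theorem}\label{ThIM}
Let $\beta>9/8$ and $f\in C_b(\R,\Cal G_{r_0})$, $r_0>0$. Then \eqref{NS} possesses an IM with $\Phi(t,\cdot)\in C^{1+\alpha}$ for some $\alpha>0$. If $f$ is independent of time, so is the manifold.
\end{theorem}
\begin{proof}
\emph{Step 1. The cut-off.} Put $R=R_0+1$. If $\|e^{r|D|}\omega\|\le R_0$, then
$$
\|G(\omega)\|_Z\le R_0+e^{\rho-0.45rK}R_0<R
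$$
for large $K$. So the bounded open set $G^{-1}\{\|v\|_Z<R\}$ is absorbing and contains all complete bounded solutions. Take a smooth function $\varphi$ equal to one on $[0,R^2]$ and to zero on $[4R^2,\infty)$, and consider the equation
\begin{equation}\label{prep}
\Dt v+Av=\Cal F(t,v):=\varphi(\|v\|_Z^2)F(t,v).
\end{equation}
Apply Lemma \ref{LemF} on the complex ball of radius $3R$. By the Cauchy inequalities, $\Cal F$ and its first two derivatives in $v$ are uniformly small as maps from $\|\cdot\|_Z$ to $\|\cdot\|_*$. Since $\theta^{1/2}\|v\|_Z\le\|\Cal D^{1/2}v\|_\mu$, we can fix $K$ so that
\begin{equation}\label{Lip}
\|\Cal D^{-1/2}(\Cal F(t,v_1)-\Cal F(t,v_2))\|_\mu\le\tfrac12\|\Cal D^{1/2}(v_1-v_2)\|_\mu.
\end{equation}
From now on the constants may depend on $K$. The map $\Cal F(t,\cdot):H\to D(A^{-1/2})$ is bounded and globally Lipschitz, uniformly in $t$. So \eqref{prep} is well posed and dissipative in $H$. We take for $\tilde U$ its solution process, transported by $G^{-1}$.

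\emph{Step 2. The manifold.} We use the Perron method, cf.\ \cite{Zel14}. Let $P$ be the projector onto the modes $|k|<K$. We normalize the reference time to be zero; all estimates are uniform in this choice. Let $\Cal X(I)$ be the space of functions on an interval $I$ with the norm $\|e^{\theta t}\Cal D^{1/2}z\|_{L^2(I)}$, where $H$ carries the norm $\|\cdot\|_\mu$.

For $g\in L^2(\R)$, the scalar equation $y'\pm d_ky=g$ has a unique solution in $L^2(\R)$. It satisfies $\|y\|_{L^2}\le d_k^{-1}\|g\|_{L^2}$ and $\|y\|_{L^\infty}\le d_k^{-1/2}\|g\|_{L^2}$. Hence the equation $\Dt z+Az=g$ has a unique solution $z=\Cal Rg$ in $\Cal X(\R)$ whenever the right-hand side below is finite, and
\begin{equation}\label{Green}
\max\Big\{\|\Cal Rg\|_{\Cal X(\R)},\ \sup_te^{\theta t}\|\Cal Rg(t)\|_\mu\Big\}\le\|e^{\theta t}\Cal D^{-1/2}g\|_{L^2(\R)}.
\end{equation}
If $g$ vanishes for $t>0$, then $P\Cal Rg(0)=0$.

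A function $v\in\Cal X(\R_-)$ solves \eqref{prep} with $Pv(0)=p$ if and only if
\begin{equation}\label{fix}
v=e^{-tA}p+\Cal R\big(\mathbf 1_{t<0}\,\Cal F(t,v)\big).
\end{equation}
By \eqref{Lip} and \eqref{Green}, the right-hand side is a contraction in $\Cal X(\R_-)$. Its fixed point is Lipschitz in $p$, and so is $\Phi(0,p):=(1-P)v(0)$ by \eqref{Green}. Thus the graph of $\Phi(\tau,\cdot)$ consists of the values at time $\tau$ of all solutions of \eqref{prep} which belong to $\Cal X((-\infty,\tau])$. This description shows that the graphs are strictly invariant and that they do not depend on $\tau$ if $f$ is stationary. By Proposition \ref{PropAbs}, they contain the $G$-images of all complete bounded solutions of \eqref{NS}. We let $\Cal M(t)$ be their preimages under $G$.

\emph{Step 3. Tracking.} Let $v$ solve \eqref{prep} for $t\ge0$. Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge1$. Consider the equation
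$$
z=\Cal R\big(\Cal F(t,\zeta v+z)-\zeta\Cal F(t,v)-\zeta'v\big).
$$
For $z=0$ the argument of $\Cal R$ vanishes when $t\ge1$, and it is bounded in $D(A^{-1/2})$ by $C(1+\|v(0)\|)$. So the right-hand side is a contraction in $\Cal X(\R)$. By \eqref{Green}, its fixed point satisfies $\|z(t)\|\le C(1+\|v(0)\|)e^{-\theta t}$. The function $\tilde v=\zeta v+z$ solves \eqref{prep} on $\R$ and belongs to $\Cal X(\R_-)$, so it lies on the graphs. It differs from $v$ by $z$ for $t\ge1$. Since $G^{\pm1}$ are Lipschitz on bounded sets, condition 3 follows.

\emph{Step 4. Smoothness.} Since $d_k\ge1$, the map \eqref{fix} is still a contraction if the weight $e^{\theta t}$ is replaced by $e^{\theta't}$ with $\theta'=\theta-1/4$. So two fixed points satisfy $\|v_1(t)-v_2(t)\|\le C\|p_1-p_2\|e^{-\theta't}$ for $t\le0$. Choose $\alpha\in(0,1)$ with $(1+\alpha)\theta'<\theta$. The first-order Taylor remainder of $\Cal F$ is bounded in $D(A^{-1/2})$ by $C\|v_1-v_2\|^{1+\alpha}$. Its weighted norm in \eqref{Green} is therefore at most $C\|p_1-p_2\|^{1+\alpha}$. Comparing \eqref{fix} with its linearization at $v_2$, we see that $\Phi(0,\cdot)$ is differentiable with a uniform remainder $O(\|p_1-p_2\|^{1+\alpha})$. Hence it is of class $C^{1+\alpha}$, and the theorem is proved.
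\end{proof}

\begin{remark}
On the manifold the equation reduces to the system of ODEs
$$
\frac{dp}{dt}+Ap=P\Cal F(t,p+\Phi(t,p)),
$$
whose right-hand side is of class $C^{1+\alpha}$ in $p$. For a stationary force, the global attractor lies on $\Cal M$. Every solution of \eqref{NS} is then tracked, after it has entered the absorbing set, by a solution of this system.
\end{remark}

\begin{remark}
Analyticity was used twice. It makes the terms of the Lie series in Lemma \ref{LemLie} decay geometrically, and it produces the factor $e^{-rM}$ which beats $\|e^{\pm S}\|$ in Lemma \ref{LemF}. The assumption $\beta>9/8$ is needed both for the smallness of the parameter $\eb$ of this series and for the count in Lemma \ref{LemK}.
\end{remark}

\section{The Case $\beta\le9/8$: a Counterexample}\label{s4}
In this section $1\le\beta\le9/8$, and we prove the second part of Theorem \ref{main}. We look for the two solutions in the form $\omega_\pm=\Omega\pm w$, where
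\begin{equation}\label{lin}
\Dt w+Aw+\Cal B(\Omega(t))w=0.
\end{equation}
Both of them then solve \eqref{NS} with the same force
\begin{equation}\label{force}
f=\Dt\Omega+A\Omega+B(\Omega,\Omega)+B(w,w).
\end{equation}
So $\Omega$ may be treated as a control in \eqref{lin}. For smooth $\Omega$, equation \eqref{lin} and its adjoint have the backward uniqueness property, see \cite[Chapter III]{Tem}. Hence the solution operators of \eqref{lin} are injective and have dense range.

Let $(x,y)$ be the coordinates on the torus. For $n\ge1$, let $H_n\subset H$ consist of the functions $\Ree(e^{inx}\phi(y))$ with odd $\phi$. We identify $H_n$ with the complex space of odd functions $\phi$, which has the basis $\sin jy$, $j\ge1$. The eigenfunctions of $A$ in $H_n$ are
$$
c\cos(nx+\vartheta)\sin jy,\qquad c\ne0,\quad n,j\ge1.
$$
We call them \emph{cellular modes}. If $\Omega=-U'(y)$ is the vorticity of a shear flow with an even profile $U$ of zero mean, then $H_n$ is invariant. By \eqref{Bk}, $A+\Cal B(\Omega)$ acts on it as
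\begin{equation}\label{OS}
(n^2-\partial_y^2)^\beta+in\big(U+U''(n^2-\partial_y^2)^{-1}\big).
\end{equation}
We denote this operator by $L_n(\alpha)$ when $U=\alpha\cos y$, that is, $\Omega=\alpha\sin y$. Eigenvalues are counted with algebraic multiplicity.

The first lemma shows that a shear of bounded amplitude reverses the order of two modes lying on opposite sides of any large circle.

\begin{lemma}\label{LemCross}
There are $\alpha_0$ and $\Lambda_0$ such that for every $\Lambda\ge\Lambda_0$ one can find integers $n,N\ge3$ and numbers $\alpha\in(0,\alpha_0]$ and $\Theta$ with the following properties. First,
$$
(N-2)^2+n^2<\Lambda<n^2+N^2.
$$
Second, in the half-plane $\Ree\lambda<\Theta$ the operator $L_n(\alpha)$ has exactly $N$ eigenvalues and $L_{N-2}(\alpha)$ has exactly $n-1$, and neither has eigenvalues on the line $\Ree\lambda=\Theta$.
\end{lemma}
\begin{proof}
Take $n=\lceil\sqrt\Lambda\,\rceil-2$, and let $N-2$ be the largest integer whose square is less than $\Lambda-n^2$. Then the first property holds and $N\asymp n^{1/2}$. Put
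\begin{gather*}
a(\xi)=(n^2+\xi^2)^\beta,\qquad\kappa=a'(N)\asymp n^{2\beta-3/2},\qquad\sigma=\sqrt{12N},\\
\alpha=\kappa\sigma/n,\qquad\Theta=a(N)-\tfrac52\kappa.
\end{gather*}
Then $\alpha\asymp n^{2\beta-9/4}$ is bounded, because $\beta\le9/8$. Below, $o(\cdot)$ refers to $\Lambda\to\infty$.

The $n$th eigenvalue of the self-adjoint operator $L_{N-2}(0)$ is $a(N-2)=\Theta+\kappa/2+o(\kappa)$. The previous one is smaller by at least $cn^{2\beta-1}\gg\kappa$. Since $\|L_{N-2}(\alpha)-L_{N-2}(0)\|\le\alpha N=o(\kappa)$, the assertion for $L_{N-2}(\alpha)$ follows.

We consider $L_n(\alpha)=A+V$ first on all functions of $y$, using the notation \eqref{Weyl} with $d=1$ and writing $X(y,\xi)=\sum_mX_m(\xi)e^{imy}$. Here $A$ has the symbol $a(\xi)$, and
$$
V_{\pm1}(\xi)=\frac{i\kappa\sigma}2\Big(1-\frac1{n^2+(\xi\mp1/2)^2}\Big).
$$
Let $\chi(s)=se^{(1-s^2)/2}$, so that $\chi(1)=1$ and $\chi'(1)=0$. Define
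$$
S(y,\xi)=-\chi(\xi/N)\big(\sigma\sin y+\tfrac{3i}2\sin2y\big),\qquad X=[S,A].
$$
All these operators commute with the reflection $y\mapsto-y$. Their symbols are holomorphic in the strip $|\operatorname{Im}\xi|\le3N$. There the symbols of $S$ are bounded by $C\sigma$, and those of $V$ and $X$ by $C\kappa\sigma$. We apply Lemma \ref{LemLie} with $\Upsilon=1$, $q=1$, $b=J=N$, $p=2$ and $C\sigma/N$ in the role of $\eb$. Since $(\sigma/N)^2\kappa\sigma=o(\kappa)$ and $2^{-N}e^{C\sigma}\sigma\to0$, we obtain, in the operator norm,
$$
e^SL_n(\alpha)e^{-S}=A+Y+o(\kappa),\qquad Y=V+X+[S,V+\tfrac12X].
$$
The symbols $Y_m$ vanish for $|m|>4$ and satisfy $|Y_m'|\lesssim\kappa\sigma/N$.

Let us evaluate $Y$ at $\xi=N$ up to $o(\kappa)$. We have $V=i\kappa\sigma\cos y+o(\kappa)$, and the leading part of $X$ is $ia'(\xi)\partial_yS$. Since $a''(N)=(1+o(1))\kappa/N$, this gives
$$
X=-i\kappa\sigma\cos y+3\kappa\cos2y+o(\kappa),\qquad\partial_\xi X=-\frac{i\kappa\sigma}N\big(\cos y+o(1)\big).
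$$
By \eqref{comm}, the symbol of $[S,X]$ is $i(\partial_yS\,\partial_\xi X-\partial_\xi S\,\partial_yX)+O(\kappa\sigma^2/N^2)$, and similarly for $[S,V]$. At $\xi=N$ we have $\partial_\xi S=0$ and $\partial_\xi V=o(\kappa\sigma/N)$. So $[S,V]=o(\kappa)$ and $[S,X]=-12\kappa\cos^2y+o(\kappa)$. Adding up,
$$
Y(y,N)=3\kappa\cos2y-6\kappa\cos^2y+o(\kappa)=-3\kappa+o(\kappa).
$$
By symmetry the same holds at $\xi=-N$. Now use the bound for $Y_m'$, the relation $\sigma/N\to0$ and the inequality $|a(j)-a(N)|\gtrsim\kappa\big||j|-N\big|$. They show that
$$
e^SL_n(\alpha)e^{-S}=A-3\kappa+E,\qquad\big\|E\,(|A-a(N)|+\kappa)^{-1}\big\|=o(1),
$$
where $E$ is a bounded operator. By convexity, $a(N+1)\ge a(N)+\kappa$. So on the line $\Ree\lambda=\Theta$ we have $|a(j)-3\kappa-\lambda|\gtrsim|a(j)-a(N)|+\kappa$ for all $j\in\Z$. Hence this line lies in the resolvent set of $A-3\kappa+tE$ for all $t\in[0,1]$, and the number of eigenvalues to the left of it does not depend on $t$. On odd functions and for $t=0$ this number is $N$. The lemma is proved.
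\end{proof}

We now describe the controls. With $\zeta$ as in Step 3 of the proof of Theorem \ref{ThIM}, we allow two kinds of blocks:
\begin{itemize}
\item a \emph{shear} $\Omega=\zeta(t)\zeta(T+2-t)\,\alpha\sin y$ on $[0,T+2]$, with $T\ge0$ and $0\le\alpha\le\alpha_0$; for $\alpha=0$ we call it a \emph{rest};
\item a \emph{pulse} $\Omega=\sum_i\zeta'(t-t_i)\phi_i$ on an interval containing all $[t_i,t_i+1]$, where $\phi_i\in H$ are finitely many trigonometric polynomials with $\sum_i\|e^{|D|}\phi_i\|\le1$.
\end{itemize}
Every concatenation of blocks, finite or infinite, is bounded in $\Cal G_1$ together with all its time derivatives. The solution operator of a shear block is $\Cal U_{\rm off}e^{-T\Cal L}\Cal U_{\rm on}$, where $\Cal L=A+\Cal B(\alpha\sin y)$ and the outer factors depend only on $\alpha$. By the \emph{components} of a function we mean its projections onto the eigenspaces of $A$.

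\begin{lemma}\label{LemCtrl}
Let $g\in H$ be a trigonometric polynomial whose highest non-zero component $e$ is a cellular mode. Let $\Gamma$ be a continuous linear map of $H$ onto a finite-dimensional space, with $\Gamma g=0$. Then there is $T>0$ with the following property. Given $\delta>0$, for every $w$ close enough to $e^{TA}g$ and every small enough $\eta$ in the range of $\Gamma$, there is a pulse of length $T$ whose solution operator $\Cal U$ satisfies
$$
\Gamma\Cal Uw=\eta,\qquad\|\Cal Uw-g\|<\delta.
$$
\end{lemma}
\begin{proof}
We place the pulse on $[-T,0]$ and linearize at $\Omega=0$, where the solution is $e^{-tA}g$. By the implicit function theorem, it is enough to show that the vectors
$$
\Gamma\int\zeta'(t-t_0)\,e^{tA}\Cal B(\phi)e^{-tA}g\,dt,
$$
where $t_0\le-1$ and $\phi$ is a trigonometric polynomial, span the range of $\Gamma$. Finitely many of them will then suffice.

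Suppose that they do not. Then there is a non-zero $z$ in the range of $\Gamma^*$ such that the integral of $\zeta'(t-t_0)(\Cal B(\phi)e^{-tA}g,e^{tA}z)$ vanishes for all $t_0$ and $\phi$. Note that $(z,g)=0$. Let $z^0$ be the lowest non-zero component of $z$. The scalar product under the integral is a finite sum of exponentials in $t$, and its leading coefficient as $t\to-\infty$ is $(\Cal B(\phi)e,z^0)$. So this coefficient vanishes for all $\phi$.

Let $-\Delta e=\Lambda e$ and $\{u,v\}=\nabla^\perp u\cdot\nabla v$. Then $\Cal B(\phi)e=\{\Delta^{-1}\phi+\phi/\Lambda,e\}$, and so
$$
\big(\Delta^{-1}\phi+\phi/\Lambda,\{e,z^0\}\big)=0\quad\text{for all }\phi.
$$
Thus all frequencies of $\{e,z^0\}$ lie on the circle $|l|^2=\Lambda$.

The frequencies of $e$ are the four vectors $(\pm n,\pm j)$. Let $k'$ be a frequency of $z^0$, and let $k$ be a frequency of $e$ in the same closed quadrant. Then $l=k+k'$ lies in the open quadrant and $|l|^2>\Lambda$. If $l=\tilde k+\tilde k'$ is another representation by frequencies of $e$ and $z^0$, then $\tilde k\cdot l=k\cdot l$, which forces $\tilde k=k$. So the $l$th coefficient of $\{e,z^0\}$ is a non-zero multiple of $k^\perp\cdot k'$, and $k'$ must be parallel to $k$. Hence the frequencies of $z^0$ are among the vectors $s(\pm n,\pm j)$, for a single $s>0$.

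Let $sk_2$ be one of them, and let $k_1$ be a frequency of $e$ which is not parallel to $k_2$ and satisfies $k_1\cdot k_2\ge0$. If $s\ne1$, the vector $k_1+sk_2$ has only one representation and lies outside the circle, which is impossible. So $s=1$. The squared lengths of $k_1\pm k_2$ are $4n^2$ and $4j^2$. They differ from $\Lambda=n^2+j^2$ since $\sqrt3$ is irrational. The vanishing of the coefficients of $\{e,z^0\}$ at $\pm k_1\pm k_2$ means that the ratio of the Fourier coefficients of $z^0$ and $e$ is the same at all four frequencies. Thus $z^0=ce$ with $c\ne0$. But $z$ has no lower components and $g$ has no higher ones, so $(z,g)=c\|e\|^2\ne0$. This contradiction proves the lemma.
\end{proof}

For non-zero $u,u'\in H$ we write $u\rightsquigarrow u'$ if $u'$ can be approximated in $H$ by vectors $c\,\Cal Uu$, where $c\in\R$ and $\Cal U$ is the solution operator of a finite concatenation of blocks. This relation is transitive, by the continuity of the solution operators. Long rests show that $u\rightsquigarrow u'$ if $u'$ is the lowest non-zero component of $u$.

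\begin{lemma}\label{LemUp}
Let $e$ be a cellular mode with $-\Delta e=\Lambda e$ and $\Lambda\ge\Lambda_0$. Then $e\rightsquigarrow e'$ for some cellular mode $e'$ with a larger eigenvalue.
\end{lemma}
\begin{proof}
We start with a general observation. The operator $\Cal L=A+\Cal B(\alpha\sin y)$ is sectorial and has compact resolvent. Suppose that the line $\Ree\lambda=\Theta$ misses its spectrum, and let $\Cal P$ be the spectral projector, of finite rank, for $\Ree\lambda<\Theta$. Let $g$ be as in Lemma \ref{LemCtrl}, with $\Cal P\Cal U_{\rm on}g=0$. We claim that, for some $T$,
\begin{equation}\label{reach}
e^{TA}g\rightsquigarrow\Cal U_{\rm off}\,\eta\qquad\text{for every non-zero }\eta\in\Cal PH.
\end{equation}
Indeed, $\Gamma=\Cal P\Cal U_{\rm on}$ maps $H$ onto $\Cal PH$, because $\Cal U_{\rm on}$ has dense range. The vector $e^{-\Theta t}e^{t\Cal L}\eta\in\Cal PH$ tends to zero as $t\to\infty$. So, for large $t$, Lemma \ref{LemCtrl} steers $e^{TA}g$ to a vector $w_t$ with $\|w_t-g\|<1$ and $\Gamma w_t=e^{-\Theta t}e^{t\Cal L}\eta$. Since $e^{\Theta t}\|e^{-t\Cal L}(1-\Cal P)\|\to0$, we get $e^{\Theta t}e^{-t\Cal L}\Cal U_{\rm on}w_t\to\eta$. This proves \eqref{reach}.

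First apply \eqref{reach} with $\alpha=0$, $g=e$ and $\Theta$ slightly less than $\Lambda^\beta$. We find that $e\rightsquigarrow u$ for every non-zero $u$ whose frequencies satisfy $|k|^2<\Lambda$.

Next take $n$, $N$, $\alpha$ and $\Theta$ from Lemma \ref{LemCross}. After a small change of $\Theta$, the line $\Ree\lambda=\Theta$ misses the whole spectrum of $\Cal L$. The operator $\Cal P\Cal U_{\rm on}$ maps $H_{N-2}$ complex linearly into a space of complex dimension $n-1$. So it annihilates a non-zero $g$ in the span of $\sin y,\dots,\sin ny$ in $H_{N-2}$. The highest component of $g$ is a cellular mode, and all its frequencies satisfy $|k|^2<\Lambda$. Hence $e\rightsquigarrow e^{TA}g$, and \eqref{reach} applies.

The space $\Cal PH_n$ has complex dimension $N$. So it contains $\eta\ne0$ such that the coefficients of $\sin y,\dots,\sin(N-1)y$ in $\Cal U_{\rm off}\,\eta\in H_n$ vanish. By backward uniqueness, $\Cal U_{\rm off}\,\eta\ne0$. Its lowest non-zero component $e'$ is a cellular mode with eigenvalue at least $n^2+N^2>\Lambda$. By transitivity $e\rightsquigarrow e'$, and the lemma is proved.
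\end{proof}

The solution $w$ must also be bounded as $t\to-\infty$. For this we use the instability of Kolmogorov flows, proved by the continued fractions of Meshalkin and Sinai \cite{MS}.

\begin{lemma}\label{LemKol}
Let $n\ge4$ and $U=2a\cos2ny$. If $a$ is large enough, the operator \eqref{OS} has a negative eigenvalue with an odd eigenfunction.
\end{lemma}
\begin{proof}
We look for an eigenfunction $\phi=\sum_{l\in\Z}\phi_le^{i(1+2nl)y}$ with an eigenvalue $-\lambda$. Put $r_l=n^2+(1+2nl)^2$ and $\gamma_l=1-4n^2/r_l$. Then $\gamma_0\le-2$, and $0<\gamma_l<1$ for $l\ne0$. The substitution $\gamma_l\phi_l=i^lz_l$ gives
$$
c_lz_l=z_{l+1}-z_{l-1},\qquad c_l=\frac{\lambda+r_l^\beta}{na\gamma_l}.
$$
For $\lambda\ge0$, the continued fractions $C_\pm=1/(c_{\pm1}+1/(c_{\pm2}+\cdots))$ have positive terms tending to infinity, so they converge and are continuous in $\lambda$. They give rapidly decaying solutions for $l\ge0$ and $l\le0$ with $z_0=1$, $z_1=-C_+$ and $z_{-1}=C_-$. The remaining equation, for $l=0$, reads $|c_0|=C_++C_-$. For large $\lambda$ its left-hand side is the larger one. For $\lambda=0$ and large $a$ we have
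$$
C_+\ge\frac{c_2}{1+c_1c_2}\ge\frac{c_2}2>|c_0|.
$$
So there is a root $\lambda>0$. Since $U$ is even, $\phi(y)-\phi(-y)$ is an odd eigenfunction. It is non-zero because the two terms have different frequencies. The lemma is proved.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Fix $n\ge4$ with $n^2\ge\Lambda_0$. For $t\le0$ let $\Omega$ be the vorticity of the flow from Lemma \ref{LemKol}, and let $w(t)\in H_n$ be the corresponding solution of \eqref{lin} which tends to zero exponentially as $t\to-\infty$. On $[0,1]$ we switch this flow off by the factor $1-\zeta(t)$. The lowest non-zero component of $w(1)\in H_n$ is a cellular mode $e^1$ with an eigenvalue $\Lambda_1\ge\Lambda_0$. Lemma \ref{LemUp} gives cellular modes $e^1\rightsquigarrow e^2\rightsquigarrow\cdots$ with eigenvalues $\Lambda_i\to\infty$.

We continue $\Omega$ by induction. Suppose that at some time the lowest non-zero component of $w$ is a multiple of $e^i$. Apply Lemma \ref{LemCtrl} with $g=e^{i+1}$, taking for $\Gamma$ the orthoprojector onto the functions which are orthogonal to $e^{i+1}$ and have frequencies $|k|^2\le\Lambda_{i+1}$. We obtain a neighborhood $\Cal O$ of $e^{i+1}$ and a time $T_i$ such that a pulse of length $T_i$ takes any non-zero multiple of a point of $\Cal O$ to a function whose lowest non-zero component is a multiple of $e^{i+1}$. Since $e^i\rightsquigarrow e^{i+1}$, there is a fixed finite concatenation $\Cal C_i$ which takes a neighborhood of $e^i$ into the multiples of $\Cal O$.

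We now apply a long rest, then $\Cal C_i$, and then the pulse. During the rest, the direction of $w$ converges to that of $\pm e^i$, and $\|w\|$ decays at least at the rate $\Lambda_i^\beta$. During $\Cal C_i$ and the pulse, whose total length is already fixed, $\|w\|$ grows at most by a fixed factor. So, if the rest is long enough, the induction step is completed and
\begin{equation}\label{decay}
\|w(t)\|\le e^{-\Lambda_i^\beta t/2}
\end{equation}
from the end of the rest to the end of the pulse. Estimate \eqref{decay} persists during the next rest, where the rate of decay is at least $\Lambda_{i+1}^\beta$. Therefore $w$ is bounded on $\R$, never vanishes, and decays faster than any exponential as $t\to+\infty$.

By construction, $\Omega\in C_b^\infty(\R,\Cal G_1)$. For $0\le s\le3/4$ the function $z(s)=e^{s|D|}w(t_0+s)$ satisfies
$$
\frac12\frac d{ds}\|z\|^2+\|A^{1/2}z\|^2\le C\|z\|\,\||D|z\|.
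$$
Since $\beta\ge1$, it follows that $w$ is bounded in $\Cal G_{3/4}$. Differentiating \eqref{lin} in time, we get $w\in C_b^\infty(\R,\Cal G_r)$ for all $r<3/4$. So the force \eqref{force} belongs to $C_b^\infty(\R,\Cal G_{1/2})$, and the solutions $\omega_\pm=\Omega\pm w$ satisfy \eqref{super}.

Finally, suppose that an IM exists for this force. Both solutions lie on it. In Definition \ref{DefIM} we may enlarge $P'$ so that $P'P=P$. The maps $G^{\pm1}$ are Lipschitz on bounded sets, so condition 2 gives
$$
\|w(t)\|\le C\|P(G(\omega_+(t))-G(\omega_-(t)))\|\le C\|P'w(t)\|
$$
uniformly in $t$. Applying $P'$ to \eqref{lin}, we get $\|\Dt P'w\|\le C\|w\|\le C\|P'w\|$. Hence $\|P'w(t)\|\ge ce^{-Ct}$ for $t\ge0$ with some $c>0$, which contradicts \eqref{super}. The theorem is proved.
\end{proof}

\begin{remark}
The obstruction does not depend on the details of Definition \ref{DefIM}. By \eqref{super}, the complete bounded trajectories cannot be mapped to trajectories of a Lipschitz system of ODEs by any uniformly bi-Lipschitz change of variables.
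\end{remark}

\end{document}
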